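# Summing the combinatorial series for expectation values in stochastic differential equations with polynomial drift

Claude

*Autonomous unpublished manuscript*

## Abstract

For a stochastic differential equation with polynomial drift, the Taylor coefficients in time of a moment are finite sums over lattice paths. The resulting series can diverge, and the Padé and resolvent methods proposed for evaluating it come without convergence proofs. We show that the path sums determine the moment at every time, through an explicit formula of Borel type. The noise is additive and non-degenerate, the dimension is arbitrary, and the drift need not be a gradient. The result covers every drift with an asymptotically stable leading part, as well as the Lorenz and van der Pol systems. Two finite formulas with error bounds are also derived. The first converges for the whole class. The second applies to gradient drifts of degree $d$ and attains the error $\exp(-cN^{2/(d+1)})$ from paths of length at most $N$. This exponent is optimal among reweightings of the series.

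## 1. Introduction

Filtering and other applications of stochastic differential equations often need only a few moments at a given time. Starting from duality, Ohkubo [1] obtained a combinatorial expression for such moments: for a polynomial drift, the $m$th Taylor coefficient in time is a finite sum over lattice paths of length $m$. The same series underlies the Taylor moment expansion used in filtering [2]. It converges for affine drift, but it can diverge for cubic drift.

Two remedies were tested in [1]: Padé approximation, and an approximate resolvent combined with Aitken acceleration. The resolvent method was later applied to Koopman matrices [3] and raised to second order, with the noisy van der Pol system as a test case [4]. The evidence for these methods is numerical, and [1] left their justification and error analysis open.

A divergent series is the expansion of many functions, so it is not even clear that the path sums determine the moment. The positive results known to us concern gradient drifts. Duncan and Niedermaier [5] showed Borel summability for one variable with a pure quartic potential, a model also treated by Borel–Padé approximation in [6]. Albeverio and Smii [7], building on work of Hargé, proved Borel summability of the transition density when the associated Schrödinger potential is a bounded analytic perturbation of a harmonic one. The reduction to a Schrödinger operator is not available for the van der Pol or Lorenz system.

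This paper removes the gradient assumption. Theorem 1 recovers the moment from the path sums at every time and in every dimension. Theorem 2 turns this into a finite formula with an error bound. Theorems 3 and 4 give a faster formula for gradient drifts and show that its rate is sharp. We also show that the resolvent iteration can diverge for the cubic equation studied in [1].

Several tools are borrowed. Complex dilation comes from spectral theory [8]. It was applied to Borel summation in [9] and also appears in [5]. The final step adapts the proof of the Nevanlinna–Sokal theorem [10] to a domain that is only asymptotic to a half-plane, like those of Ilyashenko [11]. That theorem cannot be quoted directly, because our estimates reach exactly the critical angle and degenerate there. The main new ingredient is a bound on complex time derivatives (Lemma 2) that is strong enough despite this degeneration.

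Section 2 recalls the combinatorial method and examines the cubic example. Section 3 proves the summation formula, section 4 derives the finite formulas, and section 5 discusses what remains open.

## 2. Brief review of previous works

### 2.1. Backward equation and lattice paths

Consider
$$dX_t=b(X_t)\,dt+\sigma\,dW_t,\qquad X_0=x_0\in\mathbb R^D. \tag{1}$$
Here $\sigma$ is a constant invertible matrix, and $b=b_0+\dots+b_d$ is a real polynomial of degree $d\ge2$, with $b_j$ homogeneous of degree $j$. Put $a=\sigma\sigma^{\mathsf T}/2$. The backward operator, written $\mathcal L^\dagger$ in [1], is $L=b\cdot\nabla+\nabla\cdot a\nabla$. For a polynomial $f$, set
$$u(t)=\mathbb E[f(X_t)],\qquad S_m=(L^mf)(x_0).$$

When $L$ is expanded about $x_0$, each of its terms sends a monomial $(x-x_0)^n$ to a multiple of a monomial. Each term is therefore a weighted step on $\mathbb N^D$. For $f=(x-x_0)^n$, the number $S_m$ is the total weight of the $m$-step paths from $n$ to $0$. The expansion of [1] is
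$$u(t)\sim\sum_{m\ge0}S_m\frac{t^m}{m!}. \tag{2}$$

The resolvent method [1, 4] approximates $(1-hL)^{-1}$, where $h=t/M$, by the matrix with diagonal and off-diagonal entries
$$\frac1{1-hL_{nn}},\qquad \frac{hL_{n'n}}{(1-hL_{n'n'})(1-hL_{nn})}, \tag{3}$$
and applies this matrix $M$ times.

Below, $C$ and $c$ are positive constants that may change from line to line. They may depend on the equation, on $f$ and $x_0$, and on the fixed parameters of each statement. We write $\langle y\rangle=(1+|y|^2)^{1/2}$.

### 2.2. Example: cubic drift

Take $b(x)=-\gamma x^3$ with $\gamma>0$, and let $x_0=0$ and $f=x^2$. There are two steps: $n\to n+2$ with weight $-\gamma n$, and $n\to n-2$ with weight $\sigma^2n(n-1)/2$. Thus $S_m=0$ for even $m$.

For $m=2j+1$, every path has $j$ upward steps, so all weights have the same sign. Keeping only the path that first rises and then falls gives
$$|S_m|\ge(2\gamma)^j\,j!\,(\sigma^2/2)^{j+1}(2j+2)!\ge c^m m^{3m/2}.$$
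Hence (2) diverges for every $t\ne0$, as is known [5, 6]. The same bound has a consequence for the resolvent method.

**Proposition 1.** *Let $R_M(t)$ be the output of the resolvent method in this example. The set of $t>0$ with $|R_M(t)|\le2^M$ has Lebesgue measure $O(M^{-1/2})$.*

*Proof.* The diagonal of $L$ vanishes, so (3) is the matrix of $1+hL$ and
$$R_M(t)=\sum_m\binom Mm(t/M)^mS_m.$$
This polynomial has degree $m\in\{M-1,M\}$, and its leading coefficient has modulus at least $(c\sqrt M)^m$. By Pólya's inequality [12], the real set on which a monic polynomial of degree $m$ has modulus at most $\delta^m$ has measure at most $4\delta$. Take $\delta=CM^{-1/2}$. ∎

In this example the iteration therefore converges on no set of times of positive measure.

## 3. Summation of the combinatorial series

### 3.1. Problem settings and main result

We assume one of the following conditions.

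**(I)** There is a function $V\in C^2(\mathbb R^D)$, positively homogeneous of degree $d+1$, such that $V>0$ and $b_d\cdot\nabla V<0$ away from the origin.

**(II)** $d\in\{2,3\}$ and $Q(x):=-x\cdot b_d(x)\ge0$. If $d=3$, then also $|b_2|^2\le CQ$.

Condition (I) places no restriction on the lower-order terms. By Rosier's theorem on homogeneous Lyapunov functions [13], it holds whenever the origin is asymptotically stable for $\dot x=b_d(x)$. It includes the cubic equation of [1].

Condition (II) includes every quadratic drift with $x\cdot b_2=0$, such as the Lorenz system and Galerkin truncations of the Navier–Stokes equations. It also includes the van der Pol system of [4], for which $b_2=0$ and $b_3=(0,-\epsilon x_1^2x_2)$ with $\epsilon>0$.

In both cases $L(1+V)^j\le C_j(1+V)^j$ for every $j$, where $V=|x|^2$ under (II). So (1) does not explode, and all its moments are locally bounded in time. By Itô's formula, $u$ is smooth on $[0,\infty)$ and $u^{(n)}(t)=\mathbb E[L^nf(X_t)]$.

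Define
$$k=\frac{d+1}{d-1},\qquad p=2d,\qquad q=kp,\qquad 
\beta=\begin{cases}1/k&\text{under (I)},\\ (d-1)/2&\text{under (II)}.\end{cases}$$
Note that $1/k\le\beta\le1$. Fix a final time $T>0$ and a parameter $K>0$, and substitute
$$t=T\xi^p,\qquad z=\xi e^{K(\xi-1)} \tag{4}$$
in (2). By Lagrange inversion, the series becomes $\sum_j g_jz^j$, where $g_0=S_0$ and
$$g_j=e^{Kj}\sum_{1\le m\le j/p}\frac{pm}{j}\,\frac{(-Kj)^{j-pm}}{(j-pm)!}\,\frac{S_mT^m}{m!}\qquad(j\ge1). \tag{5}$$

**Theorem 1.** *Let $T>0$, $x_0$ and the polynomial $f$ be arbitrary. Under (I), let $K>0$ be arbitrary. Under (II), let $K$ be sufficiently large. Then the series*
$$B(\zeta)=\sum_{j\ge0}\frac{g_j\,\zeta^{j/q}}{\Gamma(1+j/q)} \tag{6}$$
*converges for small $\zeta\ge0$ and continues analytically along $(0,\infty)$. The continuation satisfies $|B(\zeta)|\le Ce^{\zeta/2}$, and*
$$\mathbb E[f(X_T)]=\int_0^\infty e^{-\zeta}B(\zeta)\,d\zeta. \tag{7}$$

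The proof occupies the next two subsections.

### 3.2. From real time to complex time

We first bound the total weight of the paths.

**Lemma 1.** *For $m\ge0$ and $x\in\mathbb C^D$,*
$$|L^mf(x)|\le C^{m+1}m!\,\big(|x|+(m+1)^{1/(d+1)}\big)^{(d-1)m+\deg f}.$$
*In particular, $|S_m|/m!\le C^{m+1}m^{m/k}$.*

*Proof.* Put $\varrho=|x|+(m+1)^{1/(d+1)}$, and give a polynomial with coefficients $h_n$ the norm $\sum_n|h_n|\varrho^{|n|}$. This norm dominates the value at $x$. During $m\ge1$ steps the degree stays below $Cm$. Each application of $L$ therefore multiplies the norm by at most
$$C(m\varrho^{d-1}+m^2\varrho^{-2})\le Cm\varrho^{d-1}.$$
Finally, use $m^m\le e^mm!$. ∎

Rotating time alone would make the leading drift complex. We rotate space as well, so that the leading drift stays real and the phase is moved to the noise.

For $|\arg t|<\pi/(2k)$, put $\eta(t)=\cos(k\arg t)$. Let $\Omega_\varepsilon$ be the set of such $t$ with $0<|t|<\varepsilon\,\eta(t)^{p-1}$.

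**Lemma 2.** *Let $\varepsilon>0$ be arbitrary under (I), and sufficiently small under (II). Then $u$ extends holomorphically to the union of $\Omega_\varepsilon$ and a neighbourhood of $(0,\infty)$. For $t\in\Omega_\varepsilon$ and $n\ge0$,*
$$\frac{|t|^n|u^{(n)}(t)|}{n!}\le C^{n+1}\eta(t)^{-C}\big(\Lambda^{1/k}+\Lambda^\beta\big)^n,\qquad \Lambda=\frac{n|t|^k}{\eta(t)}. \tag{8}$$

*Proof.* **Step 1: dilation.** Fix $\eta\in(0,1/2]$. The constants below do not depend on it. Define the annular sector
$$O_\eta=\{\omega:\ 1/2<|\omega|<2,\ \ (d+1)|\arg\omega|<\arccos\eta\}.$$
Let $\chi:\mathbb R^D\to[0,1]$ be smooth, equal to $1$ for $|y|\le1$ and to $0$ for $|y|\ge2$. Put
$$\Phi_\omega(y)=\omega y+x_0\chi(y/R),\qquad R=C_0/\eta,$$
with $C_0$ large. Then $\Phi_\omega(0)=x_0$, and the Jacobian matrix is $J=\omega I+O(1/R)$. For real $\omega$, the map $\Phi_\omega$ is a diffeomorphism of $\mathbb R^D$.

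The chain rule gives $\omega^{1-d}(Lh)\circ\Phi_\omega=\mathcal M(h\circ\Phi_\omega)$, where
$$\mathcal M=\nabla\cdot A\nabla+(b_d+r)\cdot\nabla,$$
$$A=\omega^{1-d}J^{-1}aJ^{-\mathsf T},\qquad b_d+r=\omega^{1-d}J^{-1}b(\Phi_\omega)+O(R^{-2}).$$
The last term is supported in $|y|\le2R$, and all coefficients are holomorphic in $\omega$.

The matrix $A$ is symmetric and equals $\omega^{-d-1}a+O(1/R)$. For $|y|>2R$ we have $r=\sum_{j<d}\omega^{j-d}b_j$. For $|y|\le2R$ we have $|r|\le C(\langle y\rangle^{d-1}+|y|^d/R)$. Hence, for $\omega\in O_\eta$,
$$|A|\le C,\qquad \operatorname{Re}A\ge c\eta I,\qquad |r|\le C\langle y\rangle^{d-1}. \tag{9}$$
Under (II), the same two regions also give
$$|r|^2\le C(\eta^{-2}\langle y\rangle^2+Q). \tag{10}$$

**Step 2: reduction to an $L^2$ bound.** For a polynomial $h$, let $v$ solve $\partial_sv=\mathcal Mv$ in the ball $|y|<\rho$, with zero boundary values and initial value $\chi(3y/\rho)\,h(\Phi_\omega(y))$. The solution is smooth. It is holomorphic in $\omega$ as an $L^2$-valued function, because the operators come from a holomorphic family of closed sectorial forms on $H_0^1$ [14, chapters VII and IX].

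For real $\omega$, the function $v$ is an expectation for the process killed at the boundary. As $\rho\to\infty$, dominated convergence gives
$$v(s,y)\to \mathbb E\big[h(X_t)\mid X_0=\Phi_\omega(y)\big],\qquad t=\omega^{1-d}s.$$

Fix $s$, and let $O$ be $O_\eta$ or a smaller annular sector symmetric about the real axis. Suppose that for every $h$,
$$\|v(s)\|_{L^2(|y|<1)}\le \mathcal N(h)\quad\text{uniformly in large }\rho\text{ and in }\omega\in O. \tag{11}$$
By Vitali's theorem, $v(s)$ converges on $O$ to a holomorphic function $v_h$ with values in $L^2(|y|<1)$. The backward equation $\mathcal Mv_h=\omega^{1-d}v_{Lh}$ holds in distributions for real $\omega$, and hence on all of $O$.

In the unit ball, $\omega^{d+1}\mathcal M$ has the fixed principal part $\nabla\cdot a\nabla$, and its other coefficients are bounded together with their derivatives. Interior elliptic estimates and the Sobolev inequality therefore give
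$$\sup_{|y|\le1/2}|v_h|\le C\sum_{i=0}^D\mathcal N(L^ih).$$
Thus $v_h(0)$ is holomorphic in $\omega$, being a bounded pointwise limit of averages over small balls. Taking $h=L^nf$ continues $u^{(n)}$ to the points $t=\omega^{1-d}s$, with
$$|u^{(n)}(t)|\le C\sum_{m=n}^{n+D}\mathcal N(L^mf). \tag{12}$$
These continuations are defined on annular sectors symmetric about the positive axis, so they agree on overlaps. Note also that $k\arg t=-(d+1)\arg\omega$.

**Step 3: energy estimate.** Let $\varphi(s',y)$ be a real weight for $0\le s'\le s$. Integrate the terms with $A$ and $b_d$ by parts, and use (9) and Young's inequality to absorb the remaining terms containing $\nabla v$. This gives
$$\frac{d}{ds'}\int|v|^2e^{-\varphi}\le\int\Big[\frac C\eta\big(|\nabla\varphi|^2+|r|^2\big)+b_d\cdot\nabla\varphi-\nabla\cdot b_d-\partial_{s'}\varphi\Big]|v|^2e^{-\varphi}. \tag{13}$$

Under (I), take $\varphi=\mu\eta V$ with $\mu>0$ small. The bracket is at most
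$$-c\eta|y|^{2d}+C\eta^{-1}\langle y\rangle^{2d-2}\le C\eta^{1-2d}.$$
So (11) holds for every $s>0$, with
$$\mathcal N(h)^2=C\exp(Cs\eta^{1-p})\int\sup_\omega|h\circ\Phi_\omega|^2\,e^{-c\eta|y|^{d+1}}dy. \tag{14}$$
In particular, $u$ is holomorphic in the whole sector $|\arg t|<\pi/(2k)$.

Under (II), put $\psi=(|y|-1)_+^2$ and take $\varphi=\mu\eta(s+s')s^{-2}\psi$. Then
$$\partial_{s'}\varphi=\mu\eta\psi/s^2,\qquad |\nabla\varphi|^2\le16\mu^2\eta^2\psi/s^2,\qquad b_d\cdot\nabla\varphi\le0.$$
For small $\mu$, half of $\partial_{s'}\varphi$ absorbs the term with $|\nabla\varphi|^2$. The bracket is then at most $C/\eta$ for $|y|\le2$. For $|y|\ge2$ we have $\langle y\rangle^2\le5\psi$, $|\nabla\cdot b_d|\le C\psi$ and $b_d\cdot\nabla\psi\le-Q$. By (10), the bracket there is at most
$$\Big(\frac C{\eta^3}-\frac{\mu\eta}{2s^2}\Big)\psi+\Big(\frac C\eta-\frac{\mu\eta}{s}\Big)Q.$$
This is non-positive when $s\le c\eta^2$. For such $s$, (11) holds with
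$$\mathcal N(h)^2=C\int\sup_\omega|h\circ\Phi_\omega|^2\,e^{-\mu\eta\psi/s}dy. \tag{15}$$

**Step 4: derivative bounds.** Given $t\in\Omega_\varepsilon$, choose $s=|t|$ and $\eta=\eta(t)/2$. Under (I), the exponential prefactor in (14) is bounded. Under (II), the condition $s\le c\eta^2$ holds if $\varepsilon$ is small.

Insert Lemma 1 and $|\Phi_\omega(y)|\le2|y|+|x_0|$ into (14) and (15). The resulting gamma integrals give
$$\frac{\mathcal N(L^mf)}{m!}\le\begin{cases}C^{m+1}\eta^{-C}(m/\eta)^{m/k}&\text{under (I)},\\[2pt] C^{m+1}\big[m^{1/k}+(ms/\eta)^{(d-1)/2}\big]^m&\text{under (II)}.\end{cases}$$
For $n\le m\le n+D$, replacing $m$ by $n$ in these bounds for $\mathcal N(L^mf)$ costs a factor of at most $C^{n+1}\eta^{-C}$. Moreover,
$$s(n/\eta)^{1/k}=(ns^k/\eta)^{1/k},\qquad s(ns/\eta)^{(d-1)/2}=(ns^k/\eta)^{(d-1)/2}.$$
Thus (12) implies (8).

**Step 5: large times under (II).** It remains to continue $u$ near an arbitrary $s>0$. Take $\eta=1/2$ and $|\omega-1|\le\delta$. Since $A$ and $r$ are real at $\omega=1$, Cauchy's estimate with (9) and (10) gives
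$$|\operatorname{Im}A|\le C\delta,\qquad|\operatorname{Im}r|^2\le C\delta^2(\langle y\rangle^2+Q).$$
Set $\kappa=e^{C_1(s'-s)}\le1$, $\varphi=\kappa\langle y\rangle^2$ and $\tilde v=e^{-\varphi}v$. Then
$$\partial_{s'}\tilde v=\nabla\cdot A\nabla\tilde v+\tilde b\cdot\nabla\tilde v+\tilde c\,\tilde v,$$
$$\tilde b=b_d+r+2A\nabla\varphi,\qquad\tilde c=\mathcal M\varphi+A\nabla\varphi\cdot\nabla\varphi-\partial_{s'}\varphi.$$
By (10), $|r\cdot y|\le C\langle y\rangle^2+Q/2$. For large $C_1$ it follows that
$$\operatorname{Re}\tilde c\le-\kappa(\langle y\rangle^2+Q),\qquad|\nabla\cdot\tilde b|\le C\langle y\rangle^2,\qquad|\operatorname{Im}\tilde b|^2\le C\delta^2(\langle y\rangle^2+Q).$$

For even $\ell\ge4$, multiply the equation by $|\tilde v|^{\ell-2}\overline{\tilde v}$, integrate by parts, and take real parts. The second-order term contributes at most $(-c+C\ell\delta)\int|\tilde v|^{\ell-2}|\nabla\tilde v|^2$. If $\ell\delta$ is small, Young's inequality gives
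$$\frac1\ell\frac d{ds'}\int|\tilde v|^\ell\le\int\Big[\operatorname{Re}\tilde c-\frac1\ell\nabla\cdot\operatorname{Re}\tilde b+C|\operatorname{Im}\tilde b|^2\Big]|\tilde v|^\ell.$$
Since $\kappa\ge e^{-C_1s}$, the bracket is non-positive when $\ell$ is chosen large and then $\delta$ small, independently of $h$. The initial $L^\ell$ norm of $\tilde v$ is bounded uniformly in $\rho$ and $\omega$. Hence (11) holds near $\omega=1$, and Step 2 continues $u$ near $s$. ∎

### 3.3. From complex time to the Borel sum

*Proof of Theorem 1.* **Step 1: transfer to a half-plane.** For $\operatorname{Re}w\ge1/2$, put $z=w^{-1/q}$ and define $t=t(w)$ by (4). Here $\xi=W_0(Ke^Kz)/K$, with $W_0$ the principal branch of the Lambert function. Then $t(1)=T$.

Take imaginary parts in $\log\xi+K(\xi-1)=\log z$. Since $\arg\xi$ and $\operatorname{Im}\xi$ have the same sign,
$$q|\arg\xi|+qK|\operatorname{Im}\xi|=|\arg w|<\pi/2. \tag{16}$$
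Also $|\xi|<2$, since otherwise $\operatorname{Re}\xi>1$ and $|z|>2$. It follows that $|t|^k$ is comparable to $1/|w|$. Because $k\arg t=q\arg\xi$, equation (16) yields
$$\eta(t)\ge\frac{\operatorname{Re}w}{|w|},\qquad \eta(t)\ge\min\Big(\frac12,\frac{K|\xi|}3\Big). \tag{17}$$
The second inequality is clear if $q|\arg\xi|\le\pi/3$. Otherwise $|\operatorname{Im}\xi|\ge2|\xi|/(3q)$, and $\eta(t)\ge\sin(qK|\operatorname{Im}\xi|)\ge K|\xi|/3$.

Under (I), (17) shows that all points $t(w)$ lie in $\Omega_\varepsilon$ for a large $\varepsilon$.

Under (II), let $K\ge3$ and $\xi_1=\min(1/2,\varepsilon/(2T))$. If $|\xi|\le\xi_1$, then $\eta(t)\ge|\xi|$, so $t\in\Omega_\varepsilon$. If $\xi_1\le|\xi|<2$, use $|\operatorname{Im}\xi|\le\pi/(2qK)$. For large $K$, the point $t$ then lies in a compact neighbourhood of $[T\xi_1^p,T2^p]$ on which $u$ is holomorphic, and Cauchy's estimates apply.

In both cases $G(w)=u(t(w))$ is holomorphic for $\operatorname{Re}w\ge1/2$. By (8) and (17), there is an integer $m_0\ge1$ such that, at $t=t(w)$,
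$$\frac{|t|^n|u^{(n)}(t)|}{n!}\le C^{n+1}|w|^{m_0-1}\Big[\Big(\frac n{\operatorname{Re}w}\Big)^{1/k}+\Big(\frac n{\operatorname{Re}w}\Big)^{\beta}\Big]^n. \tag{18}$$

Put $H(w)=w^{-m_0}G(w)$, which is $O(1/|w|)$. For $\zeta>0$, define
$$F(\zeta)=\frac1{2\pi i}\int_{\operatorname{Re}w=x}e^{w\zeta}H(w)\frac{dw}w=\frac1{2\pi i}\int_{\operatorname{Re}\lambda=x'}e^\lambda H(\lambda/\zeta)\frac{d\lambda}\lambda. \tag{19}$$
These integrals do not depend on $x\ge1/2$ or on $x'\ge\zeta/2$. Taking $x=1/2$ gives $|F(\zeta)|\le Ce^{\zeta/2}$. Fubini's theorem and the residue at $w=1$ then give
$$\int_0^\infty e^{-\zeta}F(\zeta)\,d\zeta=G(1)=u(T). \tag{20}$$

**Step 2: analyticity of $F$.** Fix $n\ge1$ and $w=\lambda/\zeta$. From (4),
$$\Big|\frac{d\log t}{d\log w}\Big|=\frac1{k|1+K\xi|}\le1,$$
and this holds throughout $|\arg w|<\pi$. Hence, for complex $\zeta'$ with $|\zeta'-\zeta|\le\zeta/2$,
$$|t(\lambda/\zeta')-t(w)|\le C|t(w)|\,|\zeta'-\zeta|/\zeta.$$

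The derivative $\partial_\zeta^nH(\lambda/\zeta)$ is unchanged if $u$ is replaced by its Taylor polynomial of degree $n$ at $t(w)$. By (18), this polynomial, evaluated at $t(\lambda/\zeta')$, is bounded by $C|w|^{m_0-1}$ on the disc $|\zeta'-\zeta|\le c\zeta(1+n/\operatorname{Re}w)^{-\beta}$. Cauchy's estimate gives
$$|\partial_\zeta^nH(\lambda/\zeta)|\le C^{n+1}n!\,|w|^{-1}\zeta^{-n}(1+n/\operatorname{Re}w)^{\beta n}.$$
We may therefore differentiate the second integral in (19) with $x'$ fixed. After differentiating, choose $x'=n+\zeta/2$, so that $n/\operatorname{Re}w\le\zeta$. Since $\int|w|^{-2}|dw|\le2\pi$ along this line,
$$|F^{(n)}(\zeta)|\le C^{n+1}n!\,e^{\zeta/2}\Big(\frac{(1+\zeta)^\beta}{\zeta}\Big)^n. \tag{21}$$
Thus $F$ is analytic on $(0,\infty)$.

**Step 3: identification near $\zeta=0$.** Write $u_{<n}(t)=\sum_{m<n}S_mt^m/m!$. By Lemma 1, $u_{<n}(T\xi(z)^p)$ is holomorphic and bounded by $C$ in the disc $|z|\le cn^{-1/q}$. Its Taylor coefficients of order $j<pn$ are the $g_j$. Cauchy's estimates with $n=j$ give $|g_j|\le C^{j+1}j^{j/q}$, so (6) converges for small $\zeta$. They also give, for $|w|\ge Cn$,
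$$\Big|u_{<n}(t(w))-\sum_{j<pn}g_jw^{-j/q}\Big|\le C(Cn/|w|)^{n/k}.$$

By (8), every derivative of $u$ is bounded near $0$ in each closed subsector. So $u^{(m)}$ tends to $S_m$ along every ray, as it does along the real axis. Since $k\beta\ge1$, the bound that (8) gives for $|u^{(n)}|$ is non-decreasing along a ray. For $\operatorname{Re}w\ge Cn$, the segment $(0,t(w)]$ lies in $\Omega_\varepsilon$. Taylor's formula on this segment bounds $|u-u_{<n}|$ by the right side of (18). Hence
$$\Big|G(w)-\sum_{j<pn}g_jw^{-j/q}\Big|\le C|w|^{m_0-1}\Big(\frac{Cn}{\operatorname{Re}w}\Big)^{n/k}.$$

For small $\zeta$, insert this into (19) with $x=n/\zeta$. We obtain
$$\Big|F(\zeta)-\sum_{j<pn}\frac{g_j\,\zeta^{m_0+j/q}}{\Gamma(m_0+1+j/q)}\Big|\le Ce^n(C\zeta)^{n/k},$$
which tends to zero as $n\to\infty$. Thus $B=F^{(m_0)}$ near $0$, and $F^{(m_0)}$ is the required continuation.

As $\beta\le1$, (21) gives $|B(\zeta)|\le Ce^{\zeta/2}$. The derivatives of $F$ of order below $m_0$ vanish at $0$ and are $O(e^{\zeta/2})$ at infinity. Integrating (20) by parts $m_0$ times gives (7). ∎

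## 4. Finite formulas for applications

Formula (7) involves an analytic continuation. This section replaces it by finite weighted sums of the $S_m$. We use the regularized incomplete gamma function
$$P(\nu,Z)=\frac1{\Gamma(\nu)}\int_0^Ze^{-\zeta}\zeta^{\nu-1}d\zeta.$$

### 4.1. General drift and conformal re-expansion

We continue $B$ by a conformal change of variable, a familiar device in Borel summation [15]. Let $\left[{i\atop j}\right]$ denote the unsigned Stirling numbers of the first kind, and define
$$\theta_{N,j}=\Big(\frac2{\log N}\Big)^j\sum_{i=j}^N\frac{j!}{i!}\left[{i\atop j}\right](1-N^{-1/2})^i,$$
$$u_N=\sum_{j=0}^N\theta_{N,j}\,P(1+j/q,Z)\,g_j. \tag{22}$$
By (5), $u_N$ is an explicit linear combination of the path sums $S_m$ with $m\le N/p$.

**Theorem 2.** *In the setting of Theorem 1, there are constants $C,c>0$ such that*
$$|u_N-\mathbb E[f(X_T)]|\le Ce^{-Z/2}\qquad\text{whenever }1\le Z\le c(\log N)^{1/\beta}.$$

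*Proof.* Put $\tilde B(y)=B(y^q)$, which is holomorphic near $0$ by (6). Together with (21), this shows that for each real $y_1\ge0$, the function $\tilde B$ is holomorphic and bounded by $C\exp(y_1^q/2)$ in the disc of radius $c(1+y_1)^{1-q\beta}$ about $y_1$. Since $q\beta>1$, it is holomorphic and bounded by $e^{CZ}$ within distance $cZ^{1/q-\beta}$ of the segment $[0,2Z^{1/q}]$.

Let $\Psi(s)=-2\log(1-s)/\log N$. On the disc $|s|\le1-1/N$, its values lie within $C/\log N$ of $[0,2]$. So for $0\le y\le Z^{1/q}$, the function $\tilde B(y\Psi(s))$ is holomorphic and bounded by $e^{CZ}$ on this disc, provided $Z^\beta\le c\log N$.

At $s=1-N^{-1/2}$ we have $\Psi(s)=1$. Truncate the Taylor series in $s$ after degree $N$, and use
$$(-\log(1-s))^j=j!\sum_{i\ge j}\left[{i\atop j}\right]\frac{s^i}{i!}.$$
Cauchy's estimates give
$$\Big|\tilde B(y)-\sum_{j\le N}\frac{\theta_{N,j}\,g_j\,y^j}{\Gamma(1+j/q)}\Big|\le e^{CZ}\sum_{i>N}(1+N^{-1/2})^{-i}\le Ce^{-\sqrt N/4}\le Ce^{-Z/2}.$$
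Now put $y=\zeta^{1/q}$ and integrate against $e^{-\zeta}$ over $[0,Z]$. The omitted part of (7) is at most $Ce^{-Z/2}$. ∎

The largest permitted $Z$ gives the following rates.

| Drift | Error of $u_N$ |
|---|---|
| Condition (I) | $O\big(\exp[-c(\log N)^{(d+1)/(d-1)}]\big)$ |
| Condition (II), $d=2$ (Lorenz) | $O\big(\exp[-c(\log N)^2]\big)$ |
| Condition (II), $d=3$ (van der Pol) | $O(N^{-c})$ |

Under (I), one may take $K=1$ and $Z=(\log N)^k/\log\log N$. The weights attached to the terms $S_mT^m/m!$ then depend only on $m$, $N$ and $d$, and the error still decays faster than every power of $N$.

### 4.2. Gradient drift and incomplete gamma weights

Suppose now that $b=-a\nabla U$, where $U$ is a polynomial of degree $d+1$ whose leading homogeneous part is positive away from the origin. The cubic equation of [1] is of this form.

The transition semigroup $e^{tL}$ is self-adjoint on $L^2(\pi)$, where $\pi\propto e^{-U}dx$. By Itô's formula, polynomials belong to the domain of its generator. Put $\alpha=(d+1)/(2d)$. Integrating the bound of Lemma 1 gives
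$$\|L^mf\|_\pi\le C^{m+1}m^{m/\alpha}. \tag{23}$$
Thus $f$ is a Stieltjes vector in the sense of [16]. We combine this with Kannai's representation of a heat semigroup by a wave propagator [17].

**Theorem 3.** *For every $T>0$ there are $C,c>0$ such that, for $N\ge1$, $0\le t\le T$ and $0<Z\le cN^{2/(d+1)}$,*
$$\Big|\mathbb E[f(X_t)]-\sum_{m=0}^NP(m+\tfrac12,Z)\,S_m\frac{t^m}{m!}\Big|\le Ce^{-Z}. \tag{24}$$
*The bound holds locally uniformly in $x_0$, and also in the $L^2(\pi)$ norm with respect to $x_0$.*

*Proof.* For $x\ge0$,
$$e^{-x}=\frac1{\Gamma(1/2)}\int_0^\infty e^{-\zeta}\zeta^{-1/2}\cos(2\sqrt{\zeta x})\,d\zeta.$$
Discard $\zeta>Z$, and replace the cosine by its Taylor polynomial of degree $2N$. This gives
$$\Big|e^{-x}-\sum_{m\le N}P(m+\tfrac12,Z)\frac{(-x)^m}{m!}\Big|\le e^{-Z}+\frac{(4Zx)^{N+1}}{(2N+2)!}.$$
Let $\Delta(x_0)$ be the difference in (24). For $0\le i\le D$, the spectral theorem and (23) yield
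$$\|L^i\Delta\|_\pi\le e^{-Z}\|L^if\|_\pi+\frac{(4ZT)^{N+1}}{(2N+2)!}\|L^{N+1+i}f\|_\pi\le Ce^{-Z}+\big(CZN^{-2/(d+1)}\big)^{N+1}.$$
For small $c$, the last term is at most $e^{-N}\le e^{-Z}$. The case $i=0$ is the $L^2(\pi)$ bound. Interior elliptic estimates, as in Lemma 2, give the pointwise bound. ∎

For the cubic equation, one explicit factor in each term of (2) thus gives the error $O(e^{-c\sqrt N})$.

### 4.3. Optimality

No other choice of weights improves the exponent in Theorem 3, even if the weights are adapted to the equation. The proof uses standard tools of weighted polynomial approximation [18].

**Theorem 4.** *In the setting of section 4.2, let $D=1$, let $f$ be non-constant, and fix $T>0$. There is a constant $C$ such that, for all $N\ge1$ and all numbers $w_0,\dots,w_N$,*
$$\delta:=\sup_{0\le t\le T}\Big\|e^{tL}f-\sum_{m=0}^Nw_m\frac{t^m}{m!}L^mf\Big\|_\pi\ge\exp\big(-CN^{2/(d+1)}\big).$$

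*Proof.* We may assume $\delta\le1$.

**Step 1: spectral tails.** The polynomial $L^mf$ has degree $n=\deg f+(d-1)m$, and its leading coefficient has modulus at least $c^{m+1}m!$. On $|x|\le n^{1/(d+1)}$, the density of $\pi$ is at least $e^{-Cn}$. By the extremal property of Legendre polynomials, a monic polynomial of degree $n$ has $L^2$ norm at least $(cn^{1/(d+1)})^n$ on this interval. Therefore
$$\|L^mf\|_\pi\ge c^{m+1}m^{m/\alpha}.$$

Let $\nu$ be the spectral measure of $f$ for $-L$. The Paley–Zygmund inequality for $\lambda^{2m}$, together with (23), gives
$$\nu[cm^{1/\alpha},\infty)\ge\frac{\|L^mf\|_\pi^4}{4\|L^{2m}f\|_\pi^2}\ge e^{-Cm}\qquad(m\ge1).$$
By the Cauchy–Schwarz inequality, for every $\lambda_0>0$,
$$\int_{[\lambda_0,\infty)}\frac{d\nu}\lambda\ge\frac{\nu[\lambda_0,\infty)^2}{\int\lambda\,d\nu}\ge e^{-C(1+\lambda_0^\alpha)}. \tag{25}$$

**Step 2: reduction to a scalar problem.** Put $\epsilon(x)=\sum_mw_m(-x)^m/m!-e^{-x}$. Integrating $\int|\epsilon(t\lambda)|^2d\nu\le\delta^2$ over $0\le t\le T$ gives
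$$\int_{(0,\infty)}\frac1\lambda\int_0^{T\lambda}|\epsilon(x)|^2dx\,d\nu(\lambda)\le T\delta^2.$$
With (25), this implies $\int_0^X|\epsilon|^2\le\delta^2e^{C(1+X^\alpha)}$ for all $X>0$. Define the entire function
$$E(z)=\int_0^{z^2}\epsilon(x)\,dx=\Pi(z)+e^{-z^2},$$
where $\Pi$ is a polynomial of degree at most $2N+2$. For real $x$,
$$|E(x)|\le\delta\,e^{C(1+|x|^{2\alpha})},\qquad\log|\Pi(x)|\le C(1+|x|^{2\alpha}). \tag{26}$$

**Step 3: growth off the real axis.** Note that $1<2\alpha<2$. Set $\ell=N^{1/(2\alpha)}$ and $\tau=N/\ell=N^{1/(d+1)}$. On $[-\ell,\ell]$ we have $|\Pi|\le e^{CN}$. Chebyshev's growth bound then gives
$$\log|\Pi(x)|\le CN+(2N+2)\log(2|x|/\ell)\qquad(|x|\ge\ell).$$
Combining this with (26), we get $\int_{|x|\ge1}x^{-2}\log^+|\Pi(x)|\,dx\le C\tau$.

In the upper half-plane, $\log|\Pi|$ is bounded by the Poisson integral of its boundary values. For $Y\ge1$, split that integral at $|x|=4Y$. This gives
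$$\log|\Pi(z)|\le C(Y^{2\alpha}+\tau Y)\qquad(|z|\le2Y,\ \operatorname{Im}z\ge0).$$
Choose $Y=C_2\tau$, with $C_2$ so large that the right side is at most $Y^2/2$. Then $|E(iY)|\ge e^{Y^2}-e^{Y^2/2}\ge1$.

On the upper half-disc of radius $2Y$ we have $|E|\le2e^{4Y^2}$. On its diameter, (26) gives $|E|\le\delta e^{CY^2}$. The harmonic measure of the diameter at $iY$ is an absolute constant $c_0>0$. The two-constants theorem therefore gives $0\le c_0\log\delta+CY^2$, which is the claim. ∎

## 5. Concluding remarks

Under (I) or (II), the path sums introduced in [1] determine the expectation value at every time, with no gradient structure and no restriction on the dimension. The finite formulas (22) and (24) recover it without sampling or time steps, and both have proved error bounds. For gradient drifts, the exponent $2/(d+1)$ is optimal in the sense of Theorem 4.

Several questions remain open:

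- The proof uses constant, non-degenerate noise. It does not cover multiplicative or degenerate noise.
- We do not know whether the rates in Theorem 2 are sharp.
- The constants, including the threshold for $K$ under (II), have not been made explicit.
- The theorems do not decide whether the Padé approximants of [1] converge.

The error bounds assume exact arithmetic, and no numerical tests were made. The finite sums can contain large cancelling terms, so an implementation should compute the path sums exactly or in extended precision.
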